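# Homogenization of continuous variable systems with a nearly optimal number of pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogenization turns $n$ oscillators with an unknown quadratic Hamiltonian into independent oscillators of one common frequency. The best known general scheme needs $(N+1)^{2\log_2 n+1}$ pulses for order $N$, so the exponent of its cost grows with the system. Here we show that, for a static Hamiltonian, $O(n^2\log(1/\varepsilon)\log\log(1/\varepsilon))$ passive pulses homogenize the system and also decouple it from any quadratic environment, with error $\varepsilon$. We then treat analytic time dependence with $n^2(\log 1/\varepsilon)^{2+o(1)}$ pulses, and we lower the cost of exact order $N$. Finally we prove that the static scheme is nearly optimal. Its power of $\log(1/\varepsilon)$ cannot be reduced by any Gaussian pulses, and neither its power of $n$ nor its number of mode-mixing pulses can be reduced by passive ones.

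## 1. Introduction

Dynamical decoupling removes unwanted interactions by control pulses that do not depend on the details of those interactions [1]. Vitali and Tombesi applied it to an oscillator [2], and Arenz, Burgarth and Hillier developed the theory for general quadratic Hamiltonians [3]. They showed that oscillators cannot be brought to rest, but that they can be decoupled from their environment and *homogenized*, that is, made to rotate independently at a single frequency. Their homogenization is of first order and uses a group with at least $2^n n!$ elements.

The best result known to us is due to Heinze and König [4], who use nested Uhrig sequences [5, 6]. For $n=2^m$ modes that are already decoupled from the environment, they reach error $O(T^{N+1})$ in time $T$ with $(N+1)^{2m+1}$ pulses, allowing analytic time dependence. With the factorial remainder of the Dyson series, this amounts to $(\log 1/\varepsilon)^{2\log_2 n+1-o(1)}$ pulses for accuracy $\varepsilon$.

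Two recent advances concern finite-dimensional systems. Kim and Marvian [7] obtain short high-order sequences from necklace splitting, but cancel only the terms linear in the coupling. Chen [8] refocuses an unknown unitary near the identity on $\mathbb C^d$ with $O(d^2\log(d/\varepsilon))$ pulses, which covers isolated, static, number-conserving oscillators. That method controls the spectrum of the evolution. This is not enough in the presence of squeezing or an environment, since a homogeneous rotation has the same spectrum as all its symplectic conjugates.

In this article we obtain the following pulse counts, where $b=\log(1/\varepsilon)$ and the Hamiltonian has bounded norm.

| Task | From [4] | This article |
|---|---|---|
| error $\varepsilon$, static | $b^{2\log_2 n+1-o(1)}$ | $O(n^2\,b\log b)$ |
| error $\varepsilon$, time-dependent | $b^{2\log_2 n+1-o(1)}$ | $O(n^2\,b^2\log^2 b)$ |
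| order $N$, static | $(N+1)^{2\log_2 n+1}$ | $\le n^2N(N+1)$ |
| order $N$, time-dependent, $n=2^m$ | $(N+1)^{2m+1}$ | $\le\frac n2(N+1)^{m+3}$ |

The first line is the main result. In the first two lines our counts include decoupling from the environment.

The main construction draws on several older ideas. A repeated kick averages a Hamiltonian onto the commutant of the kick [9]. Analytic switching makes transitions exponentially small [10]. Our pulse times are the nodes of a double exponential quadrature rule [11]. Diagonal evolutions are equalized exactly by cyclic shifts [12]. The step that joins these is Lemma 2, which bounds the full non-unitary evolution without a perturbation expansion.

Section 2 fixes the setting and Section 3 gives the main construction. Section 4 treats exact order and Section 5 the lower bounds. One more technical proof is given in the appendix.

## 2. Pulse schemes for quadratic Hamiltonians

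We consider $n$ system modes and any finite number of environment modes, with symplectic form $J=J_S\oplus J_E$. A quadratic Hamiltonian is given by a real symmetric matrix $A(t)$, and its symplectic propagator solves
$$\partial_tU(t,s)=-A(t)J\,U(t,s),\qquad U(s,s)=1 .$$
We call $A$ *static* if it does not depend on $t$. Throughout, $\|\cdot\|$ is the operator norm, and in products later factors stand on the left.

A *scheme of length $L$* consists of times $0=t_0\le\dots\le t_L=T$ and *frames* $g_1,\dots,g_L\in\mathrm{Sp}(2n,\mathbb R)$, all independent of $A$. The frames act trivially on the environment. The resulting evolution is
$$S=\prod_{j=1}^{L}g_j\,U(t_j,t_{j-1})\,g_j^{-1}.\tag{1}$$
It is realized by the instantaneous pulses $g_{j+1}^{-1}g_j$ at the times $t_j$, where $g_0=g_{L+1}=1$. There are thus at most $L+1$ pulses, and we call those with $0<j<L$ *interior*. Following [4], the error is
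$$\operatorname{err}(S)=\inf_{\theta,E}\big\|S-e^{\theta J_S}\oplus E\big\| ,$$
where $\theta$ is real and $E$ is a matrix on the environment.

We identify the phase space of the system with $\mathbb C^n$ so that $J_S$ is multiplication by $i$. *Passive* operations are then the elements of $\mathrm U(n)$. Diagonal ones are phase shifts of the individual modes, and we call all others *mode-mixing*.

**Lemma 1.** *If $S$ is symplectic and $\|S-c1\oplus E\|\le\delta$ for some $c\in\mathbb C$, then $\operatorname{err}(S)\le4\delta$.*

*Proof.* The system block of $SJS^T=J$ gives $\big||c|^2-1\big|\le2|c|\delta+\delta^2$. Hence $|c|+\delta\ge1$ and $(|c|-\delta)^2\le1+2\delta^2$. So $c$ is within $3\delta$ of the unit circle. ∎

## 3. Homogenization and decoherence suppression

Put $q=2n+1$ and $\zeta=e^{2\pi i/q}$. We use only the two passive operations
$$Z=\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^n),\qquad Ce_k=e_{k+1}\quad(k \bmod n).$$
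On the complexified phase space, $Z$ has the simple eigenvalues $\zeta^{\pm1},\dots,\zeta^{\pm n}$ on the system and the eigenvalue $1$ on the environment. These are all distinct. A real matrix commuting with $Z$ therefore has the form
$$\operatorname{diag}(d_1,\dots,d_n)\oplus E,\qquad d_k\in\mathbb C.\tag{2}$$
Thus a single symmetry excludes mode coupling, squeezing and coupling to the environment.

### The pulse times

Consider the entire function
$$\varphi(u)=\tfrac12\big(1+\operatorname{erf}(\sinh u)\big),\qquad \varphi'(u)=\pi^{-1/2}\cosh u\;e^{-\sinh^2u},$$
which increases from $0$ to $1$ along the real axis. For real $s$ and $|y|\le\frac12$ we have $|\cosh(s+iy)|\le\cosh s$ and
$$\operatorname{Re}\sinh^2(s+iy)=\cos 2y\,\sinh^2s-\sin^2y\ge\tfrac12\sinh^2s-\tfrac14 .$$
It follows that
$$|\varphi'(s+iy)|\le h(s):=\frac{e^{1/4}}{\sqrt\pi}\cosh s\;e^{-\frac12\sinh^2s},\qquad h<1,\qquad\int_{\mathbb R}h=\sqrt2\,e^{1/4}<2.\tag{3}$$
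Integrating towards both ends of the strip gives $|\varphi|+|1-\varphi|<2$ there. So for $a<b$ the function $a+(b-a)\varphi$ maps the strip into the ellipse
$$\mathcal E(a,b)=\{z\in\mathbb C:\ |z-a|+|z-b|\le2(b-a)\}.$$

Given an accuracy parameter $\ell\ge1$, set
$$w=q\ell/\pi,\qquad K=\lceil w\operatorname{arsinh}\sqrt\ell\,\rceil .$$
We have $2\operatorname{arsinh}\sqrt\ell=\operatorname{arcosh}(1+2\ell)$, and $\operatorname{erfc}x\le e^{-x^2}$ for $x\ge0$. Therefore
$$2K\le2+\frac q\pi\,\ell\ln(4\ell+2),\qquad \varphi(-K/w)=1-\varphi(K/w)\le\tfrac12e^{-\ell}.\tag{4}$$

Let $s_{-K}=0$, $s_K=1$, and $s_j=\varphi(j/w)$ for $|j|<K$. The *phase train* on $[a,b]$ uses the frame $Z^j$ between the times $a+(b-a)s_j$ and $a+(b-a)s_{j+1}$, for $-K\le j<K$. It has length $2K$, and all its interior pulses equal $Z^{-1}$. We denote its evolution by $P(b,a)$.

We need one standard estimate. Let $f$ be holomorphic and bounded by $\gamma$ on $|\operatorname{Im}x|<w/2$, with period $p\le q$ and mean $\bar f$ over a real period. Shifting the contour bounds its $k$-th Fourier coefficient by $\gamma e^{-\pi|k|w/p}\le\gamma e^{-|k|\ell}$. Summing over $k\ne0$ gives
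$$\|f(0)-\bar f\|\le4\gamma e^{-\ell}.\tag{5}$$

**Lemma 2.** *Suppose that $A$ is holomorphic near $\mathcal E(a,b)$ and satisfies $(b-a)\|A\|\le\mu$ there. Then there is a matrix $B$ of the form (2) with*
$$\|B\|\le e^\mu,\qquad \|P(b,a)-B\|\le10\,\mu\,e^{2\mu-\ell}.$$

*Proof.* Put $t(x)=a+(b-a)\varphi(x/w)$. We extend the train to infinitely many pulses and shift its grid by a complex amount $x$:
$$F(x)=\prod_{j\in\mathbb Z}Z^j\,U\big(t(x+j+1),\,t(x+j)\big)\,Z^{-j},\qquad|\operatorname{Im}x|<w/2 .$$
The propagator is holomorphic in both arguments on the convex set $\mathcal E(a,b)$. Apply the Dyson series along the path $r\mapsto t(x+j+r)$, $0\le r\le1$. Since $Z$ is orthogonal, the $j$-th factor differs from $1$ by at most $e^{\mu_j}-1$, where
$$\mu_j=\mu\int_{(\operatorname{Re}x+j)/w}^{(\operatorname{Re}x+j+1)/w}h(s)\,ds .$$
By (3), $\sum_j\mu_j\le2\mu$, with locally uniform convergence. So $F$ is holomorphic in the strip, and
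$$\|F(x)-1\|\le e^{2\mu}-1\le2\mu e^{2\mu}.$$

Shifting the grid by a whole step only relabels the intervals, which gives
$$F(x+1)=Z^{-1}F(x)Z .$$
Hence $F$ has period $q$, and its mean $B=q^{-1}\int_0^qF(x)\,dx$ commutes with $Z$. For real $x$ the matrix $F(x)$ is real and has norm at most $e^\mu$. So $B$ has the form (2) and $\|B\|\le e^\mu$. Applying (5) to $F-1$ yields
$$\|F(0)-B\|\le8\mu e^{2\mu-\ell}.$$

Finally, $F(0)$ and $P(b,a)$ are propagators on $[a,b]$ whose generators have norm at most $\mu/(b-a)$. By (4), these generators differ only on a set of length at most $(b-a)e^{-\ell}$. Duhamel's formula gives $\|F(0)-P(b,a)\|\le2\mu e^{\mu-\ell}$. ∎

### Static Hamiltonians

After a phase train, only the differences between the phases of the modes remain. Diagonal matrices commute, so $n$ repetitions remove these differences exactly.

**Theorem 1.** *For all $n\ge1$ and $\ell\ge1$ there is an explicit passive scheme of length*
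$$L\le2n+\frac{n(2n+1)}{\pi}\,\ell\ln(4\ell+2)$$
*such that, for every environment and every static $A$ with $T\|A\|\le\Lambda$,*
$$\operatorname{err}(S)\le40\,\Lambda\,e^{2\Lambda-\ell}.$$
*Only $n-1$ of its interior pulses are mode-mixing. In particular, error $\varepsilon\le1$ is reached with $\ell=3\Lambda+\ln(40/\varepsilon)$.*

*Proof.* Divide $[0,T]$ into $n$ equal parts, numbered $r=0,\dots,n-1$. On part $r$ run the phase train with the frames $C^rZ^j$. The length is $2nK$, which is bounded by (4). Within each part all pulses equal $Z^{-1}$, so only the $n-1$ pulses between parts, and the closing pulse at $T$, mix modes.

Since $A$ is static,
$$S=\prod_{r=0}^{n-1}C^rPC^{-r},\qquad P=P(T/n,0).$$
Take $B=\operatorname{diag}(d_k)\oplus E$ from Lemma 2, with $\mu=\Lambda/n$. Each mode meets each $d_k$ exactly once, so
$$\prod_{r=0}^{n-1}C^rBC^{-r}=(d_1\cdots d_n)\,1\oplus E^n .$$
Both $P$ and $B$ have norm at most $e^\mu$. Replacing the factors one at a time, the two products differ by at most
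$$n\,e^{(n-1)\mu}\cdot10\mu e^{2\mu-\ell}\le10\Lambda e^{2\Lambda-\ell}.$$
Lemma 1 completes the proof. ∎

No weak-coupling assumption or rotating-wave approximation has been made, and the number of environment modes does not enter the bound.

### Time-dependent Hamiltonians

If $A$ depends on time, different trains produce different phases. These can be equalized by placing the cyclic shifts on the same kind of grid.

**Theorem 2.** *Let $\ell\ge\max\{1,5\Lambda\}$. There is an explicit passive scheme of length $4K^2+2=O\big(n^2\ell^2\ln^2(4\ell+2)\big)$ such that*
$$\operatorname{err}(S)\le252\,\Lambda\,e^{\Lambda-\ell}$$
*for every environment and every $A$ that is holomorphic near $\mathcal E(0,T)$ and satisfies $T\|A\|\le\Lambda$ there.*

The proof is in Appendix A.

### Remark on the pulse spacing

As in [3, 4], the pulses are instantaneous. The intervals near the ends of a phase train are exponentially short in $\ell$. Theorems 1 and 2 therefore bound the number of pulses and not the peak pulse rate. The scheme of Theorem 3(i) below has only polynomially short intervals.

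## 4. Homogenization to a given order

We now use the criterion of [4], and as there we take the system to be already decoupled from its environment. A scheme with fixed frames and fixed ratios $t_j/T$ has *order $N$* for a class of Hamiltonians if $\operatorname{err}(S)=O(T^{N+1})$ as $T\to0$ for each member of the class.

We use the following form of the theorem of Jiang and Imambekov [6].

> Let $\sigma_1,\dots,\sigma_r$ be commuting frames with $\sigma_k^2=\pm1$, and let $A$ be analytic. The nested Uhrig scheme for these frames has length $(N+1)^r$, and its evolution over $[a,b]$ commutes with each $\sigma_k$ up to $O((b-a)^{N+1})$, locally uniformly in $a$.

To obtain this form, decompose the generator into joint eigenvectors of the conjugations by the $\sigma_k$. Equation (5) of [6] says that all Dyson coefficients of nontrivial total parity vanish through order $N$. Odd $r$ is covered by adding a trivial innermost level.

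**Theorem 3.** *Let $N\ge1$.*

*(i) For every $n$ there is an explicit passive scheme of order $N$ for static Hamiltonians, of length $n(N+1)\big((n-1)N+1\big)$.*

*(ii) For $n=2^m$ there is a passive scheme of order $N$ for analytic Hamiltonians, of length $(N+1)^{m+1}\big(1+\tfrac12(n-1)N(N+1)\big)$.*

Part (i) combines one Uhrig level with Chen's phase sweep [8], whose cyclic trace argument we give in the form needed to count orders. Part (ii) adapts the splitting idea of [7, 13] to quantities that are not additive in time. It uses the same operations as [4], and is shorter for $m=3$, $N\ge4$ and for $m\ge4$, $N\ge2$.

*Proof of (i).* Put $M=(n-1)N+1$, $\delta=2\pi/(nM)$ and $\omega=e^{2\pi i/n}$. Let $V(\theta)=\operatorname{diag}(e^{ik\theta})_{k=1}^n$ and $R(\theta)=V(\theta)CV(\theta)^{-1}$, so that $R(\theta+M\delta)=\omega R(\theta)$. For a complex matrix $Y$ near $1$ define
$$W(\theta)=\prod_{j=0}^{M-1}R(\theta+j\delta)\,Y .$$
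Then $W(\theta+\delta)$ is conjugate to $\omega W(\theta)$ by $R(\theta)Y$. So $\operatorname{tr}W(\theta)^r$ contains only Fourier modes $e^{ik\theta}$ with $k\equiv rM \pmod{nM}$. For $0<r<n$ this forces $|k|\ge M$.

On the other hand, this trace depends on $\theta$ only through $V(\theta)^{-1}YV(\theta)$. Its terms of degree at most $N$ in $Y-1$ therefore have $|k|\le(n-1)N<M$, and so they vanish. Newton's identities and the Cayley–Hamilton theorem give
$$W(0)^n=(-1)^{n-1}\det W(0)\cdot1+O(\|Y-1\|^{N+1}).$$
At $Y=1$ the left side is a phase. Up to this phase, $W(0)^n$ is thus a product of $nM$ conjugates of $Y$ by fixed unitaries.

Now run the Uhrig scheme for $\sigma_1=J_S$ on an interval of duration $T/(nM)$. Its evolution is $Y+O(T^{N+1})$, where $Y=1+O(T)$ is complex-linear. Substitute this scheme for each of the $nM$ copies of $Y$ and apply Lemma 1. ∎

*Proof of (ii).* Label the modes by $k\in G=\mathbb Z_2^m$. Take the nested Uhrig scheme for $J_S$ and the $m$ sign changes $e_k\mapsto(-1)^{k_r}e_k$, and average its evolution over conjugation by the group they generate. For $0\le a\le b\le T$ this shows that the evolution over $[a,b]$ is
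$$\operatorname{diag}\big(e^{\theta_k(a,b)}\big)+O(T^{N+1}),$$
where the $\theta_k$ are analytic near $(0,0)$ and vanish for $a=b$. Their Taylor polynomials of degree $N$ are combinations of the $N(N+1)/2$ monomials
$$p(a,b)=a^i(b-a)^j,\qquad j\ge1,\quad i+j\le N .$$

Put $d=(n-1)N(N+1)/2$. We claim that $[0,1]$ can be cut into $d+1$ intervals $[a_j,b_j]$, with labels $c_j\in G$, such that for each of these monomials the sum
$$\Sigma_{p,c}=\sum_{j:\,c_j=c}p(a_j,b_j)$$
is independent of $c$. We may assume $m\ge1$.

If we forget the labels of empty intervals, the labelled partitions form the join of $d+1$ copies of $G$. This is a free, $(d-1)$-connected $G$-complex. Since $p(a,a)=0$, the numbers $\Sigma_{p,c}-n^{-1}\sum_{c'}\Sigma_{p,c'}$ define a continuous equivariant map on it. Its target is a $d$-dimensional real representation without nonzero fixed vectors. Volovikov's lemma [14] states that, for $G=\mathbb Z_2^m$, there is no equivariant map from such a complex to a $(d-1)$-sphere without fixed points. So our map has a zero, which proves the claim.

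On $[Ta_j,Tb_j]$ run the nested scheme conjugated by the permutation $k\mapsto k+c_j$. Mode $k$ accumulates the exponent $\sum_j\theta_{k+c_j}(Ta_j,Tb_j)$. By the claim, this is independent of $k$ through order $N$, and Lemma 1 applies. ∎

The cut points in (ii) depend only on $m$ and $N$, but the proof gives no formula for them.

## 5. Lower bounds

The following bounds hold already for static Hamiltonians without an environment. The first two allow arbitrary timing and arbitrarily strong squeezing pulses. Polynomial approximation was used for related bounds, under timing restrictions, in [8, 15]. The third bound is a quantitative version of a familiar rank argument [16].

**Theorem 4.** *Consider a scheme of length $L$ on $n$ modes.*

*(i) If $\operatorname{err}(S)\le\varepsilon$ for all static $A$ with $T\|A\|\le\Lambda$, then $\varepsilon\ge(1+4L/\Lambda)^{-L}$.*

*(ii) If the scheme has order $N\ge1$ for static Hamiltonians, then $L\ge n(\lfloor N/2\rfloor+1)$.*

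*(iii) Suppose that the scheme in (i) is passive, $n\ge2$, $\Lambda\ge1$ and $\varepsilon<1/(32n^4)$. Then $L\ge n^2$, and at least $n-1$ interior pulses are mode-mixing.*

*Proof.* Let $p_j=(t_j-t_{j-1})/T$. Since $\det g_j=1$, we have $\operatorname{tr}g_j^Tg_j\ge2n$. So there is a unit vector $v$ with $c:=\sum_jp_j|g_jv|^2\ge1$. For $A=(\lambda/T)vv^T$ the generator squares to zero, and (1) becomes
$$S(\lambda)=\prod_{j=1}^L\big(1-\lambda p_j\,v_jv_j^TJ\big),\qquad v_j=g_jv .$$
In any basis, every minor of a factor has degree at most one in $\lambda$. By the Cauchy–Binet formula, every minor of $S(\lambda)$ has degree at most $L$.

Write $S(\lambda)z=\alpha(\lambda)z+\beta(\lambda)\bar z$ on $\mathbb C^n$. The polynomial matrix $\alpha$ is a block of $S$ in the coordinates $(z,\bar z)$, so its minors also have degree at most $L$. Moreover
$$\alpha(0)=1,\qquad\operatorname{tr}\alpha'(0)=-\tfrac{i}{2}c,\qquad\alpha\alpha^\dagger-\beta\beta^\dagger=1\quad(\lambda\in\mathbb R),\tag{6}$$
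where the last identity follows from $SJS^T=J$.

(i) By (6), the reciprocals of the zeros of $\det\alpha$ have a sum of modulus at least $\frac12$. So there is a zero $\lambda_0$ with $|\lambda_0|\le2L$. The polynomial
$$Q(\lambda)=\alpha(\lambda)\,\alpha(\bar\lambda)^\dagger-1$$
has degree at most $2L$, and $Q(\lambda_0)$ has the eigenvalue $-1$.

For $\lambda\in[-\Lambda,\Lambda]$ we have $\|\beta\|=\frac12\|S+JSJ\|\le\varepsilon$, and hence $\|Q\|\le\varepsilon^2$. Bernstein's bound on the growth of a polynomial away from an interval gives
$$1\le\|Q(\lambda_0)\|\le\varepsilon^2\big(1+2|\lambda_0|/\Lambda\big)^{2L},$$
which proves (i).

(ii) Take $T=\lambda$ and $s=\lfloor N/2\rfloor$. Order $N$ implies $\alpha=e^{2if}1+O(\lambda^{N+1})$, where $f=\frac12\arg\alpha_{11}$ is real-analytic near $0$. By (6), $f'(0)\ne0$.

Choose a nonzero complex polynomial $u$ of degree at most $s$ with $\operatorname{Im}(ue^{if})=O(\lambda^{2s+1})$ for real $\lambda$. This is possible because there are $2s+1$ real linear conditions on $2s+2$ real unknowns. With $u^*(\lambda)=\overline{u(\bar\lambda)}$ we obtain
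$$D(\lambda):=\det(u\alpha-u^*1)=O\big(\lambda^{n(2s+1)}\big).$$
Expanding in principal minors of $\alpha$ shows that $\deg D\le ns+L$. It therefore suffices to show that $D\not\equiv0$.

If $D\equiv0$, then $u^*/u$ is a rational root of the characteristic polynomial of $\alpha$, which is monic over $\mathbb C[\lambda]$. So $u^*/u$ is a polynomial. It has modulus one on $\mathbb R$, so it is constant, and it equals $1$ because $\alpha(0)=1$. But $\det(\alpha-1)=(2if'(0)\lambda)^n+O(\lambda^{n+1})$ is not identically zero, a contradiction.

(iii) We show that the frames span all complex $n\times n$ matrices. Suppose that they do not. Let $\Phi(Y)=\sum_jp_jg_jYg_j^\dagger$. Its Choi matrix $\Gamma$ is positive semidefinite, with trace $n$ and rank at most $n^2-1$. Summing over the $n^2$ Weyl unitaries $Y$, which are orthogonal in the Hilbert–Schmidt product, we find
$$\sum_Y\|\Phi(Y)\|^2\ge\frac1n\sum_Y\|\Phi(Y)\|_2^2=\operatorname{tr}\Gamma^2\ge1+\frac1{n^2-1}.$$
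The identity contributes $1$, so some traceless unitary $Y$ has $\|\Phi(Y)\|\ge n^{-2}$. Its real or imaginary part is a traceless Hermitian $H$ with $\|H\|\le1$ and $\|\Phi(H)\|\ge1/(2n^2)$. Being traceless and Hermitian, $\Phi(H)$ has distance at least $1/(4n^2)$ from all scalars.

For $A=(\tau/T)H$ the evolution is unitary and $\|S-1+i\tau\Phi(H)\|\le\tau^2/2$. Thus $\varepsilon\ge\tau/(4n^2)-\tau^2/2$. The choice $\tau=1/(4n^2)$ gives $\varepsilon\ge1/(32n^4)$, a contradiction.

The frames therefore span a space of dimension $n^2$, and $L\ge n^2$. Consecutive frames separated only by phase shifts span a space of dimension at most $n$. At least $n$ such runs are needed, and hence at least $n-1$ mode-mixing pulses between them. ∎

## 6. Conclusions

Let $L^*(n,\varepsilon)$ be the least length of a passive scheme that homogenizes and decouples $n$ modes with error $\varepsilon$, for all static $A$ with $T\|A\|\le1$. For $n\ge2$ and $\varepsilon<1/(32n^4)$, Theorems 1 and 4 give
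$$c_1\Big(n^2+\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big)\le L^*(n,\varepsilon)\le c_2\,n^2\log(1/\varepsilon)\,\log\log(1/\varepsilon),$$
with absolute constants $c_1,c_2>0$. The cost is therefore $(\log1/\varepsilon)^{1+o(1)}$ for every fixed $n$, and $n^{2+o(1)}$ for inverse polynomial errors in this range. The least number of interior mode-mixing pulses is exactly $n-1$, however small $\varepsilon$ is.

We have not determined whether the costs in $n$ and $\varepsilon$ must multiply, or whether the double logarithms can be removed. The optimal exponents for time-dependent Hamiltonians and for exact order also remain open.

## Appendix A. Proof of Theorem 2

Put $t(x)=T\varphi(x/w)$. For $-K\le j<K$, run the phase train on $[t(j),t(j+1)]$, conjugated by $C^j$. Leave the two end intervals uncontrolled. The length is $4K^2+2$.

Let $\nu(x)=\Lambda|t(x+1)-t(x)|/T$. By (3), on the strip $|\operatorname{Im}x|<w/2$ we have
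$$\nu(x)\le\Lambda/w\le\tfrac14,\qquad\sum_{j\in\mathbb Z}\nu(x+j)\le2\Lambda .$$
At $x=0$ the sum equals $\Lambda$. By (4), its terms outside $-K\le j<K$ add up to at most $\Lambda e^{-\ell}$.

**Reduction to diagonal matrices.** Dropping the two uncontrolled intervals changes $S$ by at most $\Lambda e^{\Lambda-\ell}$.

Let $\bar P=q^{-1}\sum_{r=0}^{q-1}Z^rPZ^{-r}$. This averaging is a contraction and fixes matrices of the form (2). Also $\mathcal E(a,b)\subset\mathcal E(0,T)$ whenever $[a,b]\subset[0,T]$. So Lemma 2 gives, for the $j$-th train,
$$\|P-\bar P\|\le20\,\nu(j)\,e^{2\nu(j)-\ell},\qquad\|P\|,\|\bar P\|\le e^{\nu(j)} .$$
Replacing every $P$ by $\bar P$ therefore costs at most $20e^{1/4}\Lambda e^{\Lambda-\ell}\le26\Lambda e^{\Lambda-\ell}$.

**Comparison of the modes.** Since $\mathcal E(0,T)$ is convex, the product defining $P(b,a)$ makes sense for complex $a,b$ in it and is holomorphic there. Let $d_k(x)$ be the eigenvalue of $\bar P(t(x+1),t(x))$ on the $\zeta^k$-eigenspace of $Z$, for $1\le k\le n$. Then $|d_k-1|\le e^{\nu}-1$. Hence $\theta_k=\log d_k$ is holomorphic on the strip, and
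$$|\theta_k|\le-\ln(2-e^\nu)\le2\nu .$$

After the replacements above, the evolution is $\operatorname{diag}(e^{\psi_k})\oplus E$, where $\psi_k=\sum_{j=-K}^{K-1}\theta_{k-j}(j)$ and mode indices are taken modulo $n$. Define
$$\Theta_k(x)=\sum_{j\in\mathbb Z}\theta_{k-j}(x+j).$$
These functions are holomorphic and bounded by $4\Lambda$ on the strip, and they satisfy $\Theta_k(x+1)=\Theta_{k+1}(x)$. So they all have period $n$ and the same mean $\bar\Theta$. By (5) and the tail bound above,
$$|\psi_k-\bar\Theta|\le|\psi_k-\Theta_k(0)|+|\Theta_k(0)-\bar\Theta|\le(2+16)\Lambda e^{-\ell}.$$
Since $|e^{\psi_k}|\le e^\Lambda$ for every $k$, it follows that $|e^{\psi_k}-e^{\psi_1}|\le36\Lambda e^{\Lambda-\ell}$.

Adding the three errors gives $\|S-e^{\psi_1}1\oplus E\|\le63\Lambda e^{\Lambda-\ell}$, and Lemma 1 completes the proof. ∎
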